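\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\setlist[enumerate]{font=\normalfont}
\newcommand{\proofstep}[2]{\par\smallskip\noindent\textbf{Step #1.} #2\par\nobreak\noindent\ignorespaces}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathsf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Removable boundary singularities for the supercritical Lane--Emden equation}
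\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $\Delta u+u^p=0$ which vanish on the boundary
of a smooth domain in $\R^N$ except at one point. We take $p>(N+2)/(N-2)$ and
assume nothing about growth or energy. For $p<(N+1)/(N-3)$, the singularity
is either removable or asymptotic to the homogeneous half-space solution.
For $p>(N+1)/(N-3)$ it is always removable, provided that the domain is convex
or that $p$ avoids an explicit finite set. This extends the classification of
Bidaut-V\'eron--Ponce--V\'eron beyond the Sobolev exponent. The removability
theorem also holds for compact boundary submanifolds, with $N$ replaced by the
normal dimension. The main tool is that the stress tensor of a positive
solution is nonnegative up to small errors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}\label{s1}

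This paper concerns the local Dirichlet problem
\begin{equation}\label{e1}
\left\{\begin{array}{ll}
\Delta u+u^p=0 & \text{ in }\Omega\cap\cO,\\
u>0 & \text{ in }\Omega\cap\cO,\\
u=0 & \text{ on }(\partial\Omega\cap\cO)\setminus S.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth domain, $N\ge3$, and $S\subset\partial\Omega$
is a compact smooth submanifold without boundary, of dimension $k\ge0$. The set
$\cO$ is a bounded open neighborhood of $S$, and $n=N-k$ is the normal dimension.
A solution is a function of class $C^2((\overline\Omega\cap\cO)\setminus S)$;
no condition is imposed as $x\to S$. We say that $S$ is \emph{removable} for $u$
if $u$ extends to a function in $C^2(\overline\Omega\cap\cO)$. The basic case
is $S=\{0\}$, and then $e_N$ denotes the inward normal at $0$.

In the interior, isolated singularities are classified for $p\le(N+2)/(N-2)$;
see \cite{gs,cgs}. The classification rests on the estimate
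\begin{equation}\label{e2}
u(x)\le C|x|^{-\frac2{p-1}}.
\end{equation}
For larger exponents, the asymptotic results of \cite{bvv} take \eqref{e2} as a
hypothesis. For every $p>N/(N-2)$ a multiple of $|x|^{-2/(p-1)}$ is a solution,
so interior points are not removable, however large $p$ is.

At the boundary, the model singularity is
\[
u_\infty(x)=|x|^{-\frac2{p-1}}\phi_p(x/|x|),\qquad x\in\R^N_+,
\]
where
\begin{equation}\label{e3}
\left\{\begin{array}{ll}
\Delta_{S^{N-1}}\phi_p-\frac2{p-1}\bigl(N-2-\frac2{p-1}\bigr)\phi_p+\phi_p^p=0
 & \text{ in }S^{N-1}_+,\\[1mm]
\phi_p>0\ \text{ in }S^{N-1}_+,\qquad \phi_p=0 & \text{ on }\partial S^{N-1}_+.
\end{array}\right.
\end{equation}
Bidaut-V\'eron, Ponce and V\'eron \cite[Theorem~1.1]{bpv} proved that \eqref{e3}
has exactly one solution when
\[
\frac{N+1}{N-1}<p<\frac{N+1}{N-3},
\]
and none otherwise. The right endpoint is read as $+\infty$ if $N=3$.
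For $(N+1)/(N-1)<p<(N+2)/(N-2)$ they also established \eqref{e2}, and deduced
that every nonremovable isolated boundary singularity is asymptotic to $u_\infty$.

Solutions with prescribed boundary singularities were first built by
del Pino--Musso--Pacard \cite{dmp}, for $p$ near $(n+1)/(n-1)$.
Ao--Katayama--Wei \cite{akw} constructed the fast-decaying half-space solution
for all $(n+1)/(n-1)<p<(n+2)/(n-2)$. They used it to prescribe finite singular
sets for all such $p$ outside a locally finite set, and submanifolds under a
non-degeneracy condition. Song--Zou \cite{sz} prescribed finite sets for every
exponent in this range. The Sobolev exponent itself was studied by Xiong \cite{x}
and Wang--Xiong \cite{wx}, who found log-periodic singular solutions.

All of these works stop at the Sobolev exponent, although $u_\infty$ exists
beyond it. The obstacle is the estimate \eqref{e2}. Its proof by rescaling
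needs a Liouville theorem in $\R^N$, which is false for supercritical $p$.
To our knowledge, neither \eqref{e2} nor the finiteness of the energy has been
established for any supercritical exponent. In particular, the nonexistence of
$\phi_p$ for large $p$ did not exclude singularities of other kinds.

Our first theorem shows that for large $p$ there are none. Set
\[
\mathcal P_n:=\Bigl\{\frac{j+2}{j-2}:\ j=3,\ldots,n-2\Bigr\}.
\]

\begin{theorem}\label{thm1}
Let $n=N-k\ge4$ and
\[
p>\frac{n+1}{n-3}.
\]
Assume one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item For each $y\in S$, the set $\Omega\cap\cO$ lies on one side of the tangent
plane to $\partial\Omega$ at $y$. This holds if $\Omega$ is convex, for instance
a ball or a half-space.
\item $p\notin\mathcal P_n$.
\end{enumerate}
Then $S$ is removable for every solution of \eqref{e1}.
\end{theorem}

For $S=\{0\}$, the solution $u_\infty$ shows that the exponent cannot be lowered.
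Theorem~\ref{thm1} is a counterpart of the removability theorem of
Gmira--V\'eron \cite{gv} for $\Delta u=u^p$, where the threshold is
$(N+1)/(N-1)$. The proof for that equation uses the comparison principle, which
is not available here. Below the threshold we obtain the expected dichotomy.

\begin{theorem}\label{thm2}
Let $N\ge3$, $S=\{0\}$ and
\[
\frac{N+2}{N-2}<p<\frac{N+1}{N-3}.
\]
Then every solution of \eqref{e1} satisfies \eqref{e2} near $0$. Moreover, either
the origin is removable, or
\[
|x|^{\frac2{p-1}}u(x)-\phi_p(x/|x|)\longrightarrow0\qquad(x\in\Omega,\ x\to0),
\]
where $\phi_p$ is extended by zero to $S^{N-1}$.
\end{theorem}

Thus isolated boundary singularities in convex domains are classified for every
supercritical exponent other than $(N+1)/(N-3)$. When $N=3$ or $N=4$, convexity
is not needed. Both theorems start from the following estimate.

\begin{theorem}\label{thm3}
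Let $n\ge3$ and $p>(n+2)/(n-2)$. Every solution of \eqref{e1} satisfies
\[
\int_{\Omega\cap\cO'}\dist(x,S)^{-\sigma}\bigl(|\nabla u|^2+u^{p+1}\bigr)\,dx<\infty
\]
for all $\cO'\Subset\cO$ and $0\le\sigma<n-\frac{2(p+1)}{p-1}$.
\end{theorem}

These results limit the possible scope of the constructions in \cite{dmp,akw,sz}.

\begin{corollary}\label{cor1}
\begin{enumerate}[label=(\roman*)]
\item Let $\Omega$ be smooth, bounded and convex. Suppose that $S$ is a point and
$p>(N+2)/(N-2)$, or that $n\ge4$ and $p>(n+1)/(n-3)$. Then $\Delta u+u^p=0$ has
no positive solution in $C^2(\overline\Omega\setminus S)$ vanishing on
$\partial\Omega\setminus S$.
\item Let $N\ge4$ and $p>(N+1)/(N-3)$, and suppose that $\Omega$ is convex or
$p\notin\mathcal P_N$. Then every compact countable set $S\subset\partial\Omega$
is removable for the solutions of \eqref{e1}.
\end{enumerate}
\end{corollary}

By \textup{(i)}, the theorems of \cite{akw,sz} on prescribed points cannot be
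extended to any supercritical exponent. We do not decide the case
$p=(n+1)/(n-3)$, nor the case $p\in\mathcal P_n$ when \textup{(a)} fails.
These are Sobolev exponents of lower dimensions, at which bubbles can concentrate
along submanifolds; compare \cite{dmp2}. We expect them to be true exceptions,
but we do not prove this.

Let us describe the method. Sign-changing solutions can oscillate and have
infinite energy at an isolated singularity, so Theorem~\ref{thm3} must use
positivity in an essential way. We cut the superlevel sets of $u$ into
\emph{chords}, that is, into intervals on parallel lines. The function $u$ has
the same value at both ends of a chord, so the total Newtonian force on each
chord vanishes. On the other hand, any two chords attract each other. Together,
these facts show that the stress tensor is nonnegative up to small errors.
This gives a sign to the cutoff term near $S$ in the Pohozaev identity, and
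finite energy follows.

Removability comes from the balance of forces in the normal direction. The
boundary pushes the solution inward. This push can only be compensated by a force
acting on $S$, and for $p>(n+1)/(n-3)$ the energy near $S$ is too small to
transmit one. Under \textup{(a)} we make this argument exact by summing over all
chords near the boundary. We conclude that $u$ is monotone there. The usual
moving plane method \cite{gnn} cannot be started in this situation, since $u$ is
not known to be bounded. Under \textup{(b)} we apply the balance of forces to a
tangent measure. That measure must then lie in the boundary hyperplane, which
forces its dimension to be an integer.

The decomposition into chords is borrowed from continuous Steiner symmetrization
\cite{brock}, and their mutual attraction is the mechanism used in \cite{chvy}.
To our understanding, superlevel intervals and localized virial identities also
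enter the recent proof of the subcritical Lane--Emden conjecture \cite{oa}; no
result of that paper is used here. The monotonicity formula is due to Pacard
\cite{pacard}, and Marstrand's theorem was applied to this equation by Wang--Wei
\cite{ww}. The balance of forces for tangent measures extends the Pohozaev
identity on the hemisphere from \cite{bpv}; see also \cite{dfp} for solutions
stable outside a compact set.

The rest of the paper is arranged as follows. Section~\ref{s2} proves the stress
inequality, and Section~\ref{s3} deduces Theorem~\ref{thm3}. Section~\ref{s4}
treats case \textup{(a)} of Theorem~\ref{thm1}. Section~\ref{s5} contains the
monotonicity formula and the analysis of tangent measures. Case \textup{(b)},
Theorem~\ref{thm2} and Corollary~\ref{cor1} are proved in Section~\ref{s6}.

\section{Positivity of the stress tensor}\label{s2}

\subsection{Notation and integral identities}

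Throughout the paper,
\[
a:=\frac2{p-1},\qquad m:=\frac{2(p+1)}{p-1}=2a+2,\qquad \kappa:=N-m.
\]
Then $p=(m+2)/(m-2)$. The conditions $p>(n+2)/(n-2)$ and $p>(n+1)/(n-3)$ become
$n>m$ and $n>m+1$. In the latter case, $p\in\mathcal P_n$ exactly when $m$ is an
integer.

We extend $u$ by zero to $\cO\setminus\Omega$. We write $\nu$ for the outward
normal, $d$ for the distance to $\partial\Omega$, and $\Gamma$ for the
fundamental solution of $-\Delta$. Put
\begin{gather*}
f:=u^p,\qquad \e:=|\nabla u|^2+u^{p+1},\qquad T:=\cL\,\mathrm{Id}-\nabla u\otimes\nabla u,\\
\cL:=\frac12|\nabla u|^2-\frac{u^{p+1}}{p+1}
=\frac1m|\nabla u|^2+\frac am\bigl(|\nabla u|^2-u^{p+1}\bigr).
\end{gather*}
Let $\varphi$ be a smooth function and $X$ a smooth vector field, both compactly
supported in $\cO\setminus S$. Multiplying the equation by $\varphi u$ and by
$X\cdot\nabla u$ gives
\begin{align}
\int\varphi\bigl(|\nabla u|^2-u^{p+1}\bigr)&=\frac12\int u^2\Delta\varphi,\label{E}\\
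\int T:\nabla X&=-\frac12\int_{\partial\Omega}u_\nu^2\,X\cdot\nu.\label{P}
\end{align}
Taking $X=\varphi\nu$, with $\nu$ smoothly extended and $\varphi\ge0$, we obtain
\begin{equation}\label{W}
\int_{\partial\Omega}\varphi u_\nu^2\le C\int(\varphi+|\nabla\varphi|)\,\e .
\end{equation}

Let $A$ be an open set and $\xi$ a unit vector. A \emph{chord} of $A$ at level
$\tau>0$ is a connected component $I$ of $\{f>\tau\}\cap A\cap\ell$, where $\ell$
is a line parallel to $\xi$. We denote its length by $|I|$, its lower and upper
endpoints by $I^-$ and $I^+$, and the $\xi$-coordinate of its midpoint by $c_I$.
The symbol $\sum_I$ means summation over the components, followed by integration
over the lines and over $\tau\in(0,\infty)$. By the layer-cake formula,
\begin{equation}\label{cake}
\sum_I\int_I g=\int_A fg\,dx .
\end{equation}
In double sums, the pairs of chords on a common line form a null set.

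\subsection{The interior inequality}

\begin{lemma}\label{lem:int}
Let $u>0$ solve $\Delta u+u^p=0$ in $B_4$. Let $\psi\in C_c^\infty(B_1)$ with
$0\le\psi\le1$. For every unit vector $\xi_0$ and $0<\delta<1/2$,
\[
\int\psi^2\,T(\xi_0,\xi_0)\ge-C\delta\int_{B_1}\e-C\delta^{-3N}\Bigl(\inf_{B_1}u\Bigr)^2,
\]
where $C$ depends only on $N$, $p$ and a bound for $\|\psi\|_{C^2}$.
\end{lemma}

\begin{proof}
Put $\underline u=\inf_{B_1}u$. We write $\cR$ for any quantity bounded in
absolute value by $C\delta\int_{B_1}\e+C\delta^{-3N}\underline u^2$.
The weak Harnack inequality and comparison with the Green potential of $B_3$ give
\begin{equation}\label{super}
\int_{B_2}(u+f)\le C\underline u,\qquad
\Gamma*(f1_{B_1})\le u+C\underline u\le Cu\quad\text{on }\overline{B_1}.
\end{equation}

\proofstep{1}{Pass to the Newtonian potential.}
By interpolation and \eqref{super},
$\|u\|_2^2\le\delta^2\|\nabla u\|_2^2+C\delta^{-N}\underline u^2$, with norms on
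$B_1$. Hence $\|u\|_2(\|u\|_2+\|\nabla u\|_2)=\cR$. Let $w=\Gamma*(\psi f)$. Since
\[
-\Delta(w-\psi u)=2\operatorname{div}(u\nabla\psi)-u\Delta\psi,
\]
we have $\|\nabla w-\psi\nabla u\|_{L^2(\R^N)}\le C\|u\|_2$. Together with
\eqref{E}, this gives
\begin{equation}\label{fw}
\int\psi fw=\int_{\R^N}|\nabla w|^2=\int\psi^2u^{p+1}+\cR.
\end{equation}
For a unit vector $\xi$ and a bounded, compactly supported function $g$, set
\[
V_\xi[g]:=-\frac12\iint g(x)g(y)\,\bigl((x-y)\cdot\xi\bigr)\,\partial_\xi\Gamma(x-y)\,dx\,dy .
\]
The kernel is nonnegative, so $V_\xi$ is monotone on nonnegative functions.
Multiplying $-\Delta w=\psi f$ by $(x\cdot\xi)\partial_\xi w$ and symmetrizing, we find
$V_\xi[\psi f]=\int_{\R^N}(\frac12|\nabla w|^2-(\partial_\xi w)^2)$. Thus
\begin{equation}\label{vir}
\int\psi^2\Bigl(\frac12|\nabla u|^2-(\partial_\xi u)^2\Bigr)=V_\xi[\psi f]+\cR .
\end{equation}

\proofstep{2}{Choose a direction in which most chords are short.}
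Consider the chords of $B_2$ in a direction $\xi$. Call a chord \emph{long} if its
length exceeds $\delta$, and \emph{short} otherwise. For $x\in B_1$, let
$f_\xi(x)$ be the measure of the set of levels $\tau<f(x)$ at which the chord
through $x$ is long.

A long chord through $x$ contains one of the segments $[x,x\pm\delta\xi/2]$.
By \eqref{super}, $|\{f>\tau\}\cap B_2|\le C\underline u/\tau$. In polar
coordinates about $x$, it follows that the set of directions giving a long chord
at level $\tau$ has measure at most $C\delta^{-N}\underline u/\tau$. Splitting the
levels at $\tau=\delta^{-2N}\underline u$, we obtain
\[
\int_{S^{N-1}}f_\xi(x)\,d\xi\le C\delta^Nf(x)+C\delta^{-2N}\underline u .
\]
Multiply by $u$ and integrate over $B_1$. The cap $\{|\xi-\xi_0|\le\delta\}$ has
measure at least $c\delta^{N-1}$, so it contains a direction $\xi$ with
$\int_{B_1}f_\xi u=\cR$. Fix this direction.

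Set $b_I=\inf_I\psi$ for short chords and $b_I=0$ for long ones. Define
\[
g(x):=\int_0^{f(x)}b_{I(x,\tau)}\,d\tau,\qquad v:=\Gamma*g,
\]
where $I(x,\tau)$ is the chord through $x$ at level $\tau$. Then $g$ is supported
in $B_1$, where $0\le\psi f-g\le C\delta f+f_\xi$. Also $v\le w\le Cu$ on
$\overline{B_1}$. By \eqref{fw},
\begin{equation}\label{gv}
\int gv\ge\int\psi fw-2\int(\psi f-g)w=\int\psi^2u^{p+1}+\cR .
\end{equation}

\proofstep{3}{Use the attraction between chords.}
For chords $I,J$ on distinct lines,
\[
-(c_I-c_J)\int_I\int_J\partial_\xi\Gamma(x-y)\ge0 .
\]
Indeed, as a function of the offset $c_I-c_J$, the integral $\int_I\int_J\Gamma(x-y)$
is a convolution of three even functions which are nonincreasing on $(0,\infty)$.
It is therefore of the same type. Expand $V_\xi[g]$ as a double sum over chords,
and write
\[
(x-y)\cdot\xi=(x\cdot\xi-c_I)-(y\cdot\xi-c_J)+(c_I-c_J).
\]
The last term contributes a nonnegative amount, and the first two contribute
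equally. All sums converge absolutely because $g$ is bounded. An integration by
parts on each chord gives
\begin{equation}\label{Vg}
V_\xi[g]\ge-\sum_Ib_I\int_I(x\cdot\xi-c_I)\,\partial_\xi v
=\int gv-\sum_Ib_I|I|\,\frac{v(I^-)+v(I^+)}2 .
\end{equation}
If $b_I>0$ and $I$ has level $\tau$, then $I^\pm\in\overline{B_1}$ and
$u(I^\pm)=\tau^{1/p}$. Split the integral defining $w(I^\pm)$ at distance $\delta$
from $I^\pm$. By \eqref{super}, for every $x\in I$,
\[
v(I^\pm)\le w(I^\pm)\le(\psi(x)+C\delta)\,\tau^{1/p}+C\delta^{2-N}\underline u .
\]
Since $\int_0^f\tau^{1/p}\,d\tau=\frac p{p+1}u^{p+1}$, the last sum in \eqref{Vg}
is at most $\frac p{p+1}\int\psi^2u^{p+1}+\cR$. With \eqref{gv}, we conclude that
\[
V_\xi[\psi f]\ge V_\xi[g]\ge\frac1{p+1}\int\psi^2u^{p+1}+\cR .
\]
By \eqref{vir}, $\int\psi^2T(\xi,\xi)\ge\cR$. Replacing $\xi$ by $\xi_0$ costs one
more term $\cR$.
\end{proof}

\subsection{The inequality up to the boundary}

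The error in Lemma~\ref{lem:int} is quadratic in $\inf u$. This allows us to sum it
over Whitney balls near $\partial\Omega$.

\begin{proposition}\label{prop:stress}
There are constants $C,\gamma,\delta_0>0$, depending only on $p$, $\Omega$ and $\cO$,
with the following property. Let $u$ solve \eqref{e1}, and let $0<t\le1$ and
$0<\delta\le\delta_0$. Let $\mathsf B$ be a field of positive semidefinite symmetric
matrices on $\overline\Omega$, with $|\mathsf B|\le1$ and $|\nabla\mathsf B|\le1/t$.
Suppose that
\[
\cK_t:=\{x\in\overline\Omega:\dist(x,\operatorname{supp}\mathsf B)<t\}\Subset\cO\setminus S .
\]
Then
\[
\int T:\mathsf B\ge-C\delta\int_{\cK_t}\e-C\delta^{-\gamma}t^{-m}|\cK_t| .
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $t^au(t\,\cdot)$ only flattens the boundary, so we may take $t=1$.
Put $\beta=\delta^{3N+1}$. Choose a Whitney partition of unity $\sum\psi_i^2=1$ on
$\Omega$, with $\psi_i$ supported in $B^i=B_{s_i}(x_i)$, where
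\[
s_i=\tfrac1{20}\min\{d(x_i),\beta\},\qquad |\nabla^j\psi_i|\le Cs_i^{-j}\quad(j=1,2),
\]
and the balls have bounded overlap. Keep only the balls meeting
$\operatorname{supp}\mathsf B$. On $B^i$, replace $\mathsf B$ by a constant value,
diagonalize it, and apply the rescaled form of Lemma~\ref{lem:int}. This gives
\[
\int T:\mathsf B\ge-C\delta\int_{\cK_1}\e-C\delta^{-3N}\sum_iq_i,
\qquad q_i:=s_i^{N-2}\Bigl(\inf_{B^i}u\Bigr)^2 .
\]
The balls with $d(x_i)\ge\beta$ contribute at most
$C\delta^{-3N}\beta^{-2}\int_{\cK_1}u^2$. By Young's inequality this is at most
$\delta\int_{\cK_1}u^{p+1}+C\delta^{-\gamma}|\cK_1|$ for a suitable $\gamma$.

If $d(x_i)<\beta$, put $\Sigma_i=\partial\Omega\cap B_{2d(x_i)}(x_i)$. Since $u$ is
positive and superharmonic, the Hopf lemma gives $|u_\nu|\ge cs_i^{-1}\inf_{B^i}u$
on $\Sigma_i$. Hence $q_i\le Cs_i\int_{\Sigma_i}u_\nu^2$. A boundary point belongs to
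a bounded number of sets $\Sigma_i$ of each dyadic size. By \eqref{W},
\[
\sum_{d(x_i)<\beta}q_i\le C\beta\int_{\partial\Omega\cap\cK_{1/2}}u_\nu^2
\le C\beta\int_{\cK_1}\e .
\]
Since $\delta^{-3N}\beta=\delta$, the proof is complete.
\end{proof}

\section{Finite energy near the singular set}\label{s3}

\subsection{Proof of Theorem~\ref{thm3}}

Let $\pi$ be the nearest-point projection onto $\partial\Omega$. Near $S$, define
\[
\rho(x)^2:=\dist_{\partial\Omega}(\pi(x),S)^2+d(x)^2 .
\]
Thus $\rho$ is the normal distance in Fermi coordinates, and it is comparable to
$\dist(\cdot,S)$. The function $\rho^2$ is smooth, and
\begin{equation}\label{rho}
\partial_\nu\rho=0\ \text{ on }\partial\Omega\setminus S,\qquad
\tfrac12\nabla^2\rho^2=\Pi+O(\rho),\qquad |\nabla\rho|=1+O(\rho),
\end{equation}
where $\Pi(x)$ is an orthogonal projection of rank $n$. Also $|\{\rho<t\}|\le Ct^n$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
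Fix $0\le\sigma<n-m$. For a small $\rho_0>0$ to be chosen, set
\[
\cI(s):=\int_{\{s<\rho<\rho_0\}}\rho^{-\sigma}\e .
\]

\proofstep{1}{Apply the Pohozaev identity in the normal directions.}
Let $\ve<\rho_0/4$ and $\ve\le s<s'\le2\ve$, and put $t=(s'-s)/4$. Choose a
nondecreasing cutoff $\eta(\rho)$, equal to $0$ for $\rho\le s+2t$ and to $1$ for
$\rho\ge s'$, with $|\eta^{(j)}|\le Ct^{-j}$ for $j=1,2$. Choose also a fixed cutoff
$\chi(\rho)$, equal to $1$ for $\rho\le\rho_0$ and to $0$ for $\rho\ge2\rho_0$. Put
\[
\varphi=\chi\eta\rho^{-\sigma},\qquad X=\varphi\,\rho\nabla\rho .
\]
By \eqref{rho}, $X$ is tangent to $\partial\Omega$, and in $\{\rho<\rho_0\}$ we have
\[
\nabla X=\varphi\bigl(\Pi-\sigma\nabla\rho\otimes\nabla\rho+O(\rho)\bigr)
+\rho^{1-\sigma}\eta'\,\nabla\rho\otimes\nabla\rho .
\]
Moreover,
\[
T:(\Pi-\sigma\nabla\rho\otimes\nabla\rho)\ge(n-\sigma)\cL-|\nabla u|^2-C\rho\,\e,
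\]
and \eqref{E} gives
\[
\int\varphi\bigl((n-\sigma)\cL-|\nabla u|^2\bigr)\ge c_1\int\varphi\,\e-C\int u^2|\Delta\varphi|,
\qquad c_1:=\frac{n-m-\sigma}{2m}>0 .
\]
Therefore \eqref{P} yields
\begin{equation}\label{step1}
c_1\cI(s')\le C\rho_0\,\cI(s)+C\int_{\{\rho<\rho_0\}}u^2|\Delta\varphi|
-\int\rho^{1-\sigma}\eta'\,T(\nabla\rho,\nabla\rho)+C_u .
\end{equation}
Here $C_u$ accounts for the region $\{\rho_0\le\rho\le2\rho_0\}$ and is independent
of $\ve,s,s'$. The constant $C$ is independent of $\rho_0$ as well.

\proofstep{2}{Estimate the cutoff terms.}
Let $\theta>0$ be small. In $\{\rho<\rho_0\}$ we have
$|\Delta\varphi|\le C(\ve/t)^2\rho^{-2-\sigma}1_{\{\rho>s\}}$. Since $m+\sigma<n$,
the function $\rho^{-m-\sigma}$ is integrable. Young's inequality gives
\[
\int_{\{\rho<\rho_0\}}u^2|\Delta\varphi|\le\theta\,\cI(s)+C_\theta(\ve/t)^m .
\]
For a small fixed $c>0$, Proposition~\ref{prop:stress} applies to
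\[
\mathsf B=c\,t\,\ve^{\sigma-1}\rho^{1-\sigma}\eta'\,\nabla\rho\otimes\nabla\rho ,
\]
and $\cK_t\subset\{s<\rho<3\ve\}$. With $\delta=\theta t/\ve$, it gives
\[
-\int\rho^{1-\sigma}\eta'\,T(\nabla\rho,\nabla\rho)
\le C\theta\,\cI(s)+C_\theta(\ve/t)^{\gamma+m+1}\ve^{n-m-\sigma}.
\]

\proofstep{3}{Iterate.}
Fix $\rho_0$ and $\theta$ small, and put $\gamma'=\gamma+m+1$. Then \eqref{step1} becomes
\[
\cI(s')\le\frac12\cI(s)+C_*\Bigl(\frac\ve{s'-s}\Bigr)^{\gamma'},\qquad\ve\le s<s'\le2\ve,
\]
with $C_*$ independent of $\ve$. Take $s_i=\ve(1+q^i)$, where $q<1$ and
$q^{-\gamma'}<2$. Since $\cI(\ve)<\infty$, iteration gives
\[
\cI(2\ve)\le C_*(1-q)^{-\gamma'}\sum_{i\ge0}(2q^{\gamma'})^{-i}.
\]
The right-hand side is finite and independent of $\ve$. Let $\ve\downarrow0$.
\end{proof}

\subsection{The identities across the singular set}

\begin{lemma}\label{lem:across}
Let $u$ solve \eqref{e1}, with $n>m$.
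\begin{enumerate}[label=(\roman*)]
\item The zero extension of $u$ belongs to $H^1_{\rm loc}(\cO)$, and \eqref{E} holds
for all $\varphi\in C_c^\infty(\cO)$. If $u$ is bounded near a point of $S$, then it
is $C^2$ up to the boundary near that point.
\item If $n>m+1$, then \eqref{P} and \eqref{W} hold for all smooth $X$ and
$\varphi\ge0$ with compact support in $\cO$.
\item If $S=\{0\}$, then for small $r$,
\[
\int_{\partial\Omega\cap B_r}|x|\,u_\nu^2\le C\int_{B_{2r}}\e ,
\]
and \eqref{P} holds for all $X\in C_c^\infty(\cO;\R^N)$ with $X(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_\ve=\eta(\rho/\ve)$, where $\eta$ vanishes on $[0,1]$ and equals $1$ on
$[2,\infty)$. Near $S$, H\"older's inequality and Theorem~\ref{thm3} give
\[
\int u^2\rho^{-2}\le\Bigl(\int u^{p+1}\Bigr)^{\frac2{p+1}}\Bigl(\int\rho^{-m}\Bigr)^{\frac2m}<\infty .
\]
Hence $\eta_\ve u\to u$ in $H^1_{\rm loc}$, and we can pass to the limit in \eqref{E}
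with test function $\eta_\ve\varphi$. Thus $u$ is an $H^1$ solution with zero trace,
and boundary regularity proves the last claim of \textup{(i)}.

For \textup{(ii)}, use $\eta_\ve\varphi$ in \eqref{W} and then $\eta_\ve X$ in \eqref{P}.
The errors are at most $C\int_{\{\rho<2\ve\}}\e/\rho$, which tends to zero by
Theorem~\ref{thm3} with $\sigma=1$. For \textup{(iii)}, sum \eqref{W} over dyadic
shells. The cutoff error in \eqref{P} is now at most $C\int_{\{\rho<2\ve\}}\e$.
\end{proof}

\section{Removability under the convexity condition}\label{s4}

By Lemma~\ref{lem:across}\,\textup{(i)}, case \textup{(a)} of Theorem~\ref{thm1} follows
from the next proposition, applied at each point of $S$.

\begin{proposition}\label{prop:convex}
Let $u$ solve \eqref{e1} with $n>m+1$. If $0\in S$ and
$\Omega\cap\cO\subset\{x_N>0\}$, then $u$ is bounded near $0$.
\end{proposition}

\subsection{Forces in an epigraph}

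Put $S_0=S\cap\{x_N=0\}$ and $\cN_s=\{x:\dist(x,S_0)<s\}$. The inward normal equals
$e_N$ at every point of $\partial\Omega\cap\cO\cap\{x_N=0\}$. Near $S_0$, therefore,
$\partial\Omega$ is the graph of a nonnegative function which vanishes with its
gradient on $S_0$. After cutting this function off, we can fix a small $s>0$ such
that $\cN_{11s}\Subset\cO$ and $\Omega$ coincides in $\cN_{11s}$ with
\[
\cD=\{x_N>\phi(x')\},\qquad 0\le\phi\in C_c^\infty(\R^{N-1}),\quad|\nabla\phi|\le\tfrac14 .
\]
In this section $d$ is the distance to $\partial\cD$, and $G$ is the Green function
of $\cD$. A unit vector $\xi$ is \emph{admissible} if $|\xi-e_N|\le1/4$. Such a
vector is uniformly transversal to $\partial\cD$, and $\cD+t\xi\subset\cD$ for $t>0$.

Let $v>0$ be harmonic in $\cD\cap B_R(x)$ and vanish on $\partial\cD\cap B_R(x)$,
where $x\in\cD$ and $R\le\operatorname{diam}\cO$. There are constants $c_0,C$ such
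that, for all admissible $\xi$,
\begin{equation}\label{hopf}
\partial_\xi v(x)>0\quad\text{if }d(x)\le c_0R,\qquad
\partial_\xi v(x)\ge-\frac CR\,v(x)\quad\text{in all cases}.
\end{equation}
The first inequality follows from the boundary Harnack inequality, the Hopf lemma
and boundary $C^{1,\alpha}$ estimates. When $d(x)>c_0R$, the second is the interior
gradient estimate.

\begin{lemma}\label{lem:force}
Let $\xi$ be admissible, and let $I,J\subset\cD\cap\cO$ be intervals on distinct
lines parallel to $\xi$, with $\overline I\subset\cD$. Set
\[
F(I,J):=\int_I\int_J\xi\cdot\nabla_xG(x,y),\qquad x\in I,\ y\in J .
\]
Then:
\begin{enumerate}[label=(\roman*)]
\item $F(I,J)+F(J,I)\ge0$;
\item $F(I,J)\ge0$ if $c_J\ge c_I$;
\item $F(I,J)\ge-C\int_I\int_JG(x,y)\,|x-y|^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Domain monotonicity gives $G(x+t\xi,y+t\xi)\ge G(x,y)$ for $t>0$. Differentiating
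at $t=0$ proves \textup{(i)}. Assertion \textup{(iii)} is \eqref{hopf} for
$v=G(\cdot,y)$ and $R=|x-y|/2$.

For \textup{(ii)}, let $\bar x$ be the reflection of $x$ in the plane
$\{x\cdot\xi=c_I\}$, and let $\Sigma=\cD\cap\{x\cdot\xi<c_I\}$. The reflection of
$\Sigma$ lies in $\cD$. For $y\in\cD$, set
\[
O_y(x):=G(\bar x,y)-G(x,y),\qquad x\in\Sigma .
\]
This function is nonnegative on $\partial\Sigma$ and tends to zero at infinity.
If $y$ lies above the plane, then $O_y$ is superharmonic in $\Sigma$, so $O_y\ge0$.
If $y\in\Sigma$, the poles of $O_y$ and $O_{\bar y}$ cancel, so $O_y+O_{\bar y}\ge0$.
Now $F(I,J)=\int_JO_y(I^-)\,dy$. Since $c_J\ge c_I$, the interval $J$ is the union of
a part symmetric about the plane and a part above it. Both contributions are
nonnegative.
\end{proof}

We shall discard the lines which pass close to $S$. The next lemma shows that they
carry little energy for almost every direction. Let $P_\xi$ be the orthogonal
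projection onto $\xi^\perp$, put $S'=S\cap\overline{\cN_{6s}}$, and define
\[
Q_{\xi,\ve}:=\{x\in\cD\cap\cN_{5s}:\dist(P_\xi x,P_\xi S')<2\ve\}.
\]

\begin{lemma}\label{lem:dir}
If $n>m+1$, then for almost every admissible $\xi$,
\begin{equation}\label{good}
\liminf_{\ve\downarrow0}\frac1\ve\int_{Q_{\xi,\ve}}u^{p+1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\cD\cap\cN_{5s}$ with $r=\dist(x,S)\ge8\ve$. Suppose that the line
$x+\R\xi$ passes within $2\ve$ of a point $y\in S'$. By transversality,
$|x-y|\le C(d(x)+\ve)\le Cr$. The set $S\cap B_{Cr}(x)$ is covered by $C(r/\ve)^k$
balls of radius $\ve$ centered on $S$. Each of them accounts for a set of directions
of measure at most $C(\ve/r)^{N-1}$. Hence, for every $x\in\cD\cap\cN_{5s}$, the
admissible directions with $x\in Q_{\xi,\ve}$ have measure at most
$C\min\{1,(\ve/r)^{n-1}\}$.

The function $\ve^{-1}\min\{1,(\ve/r)^{n-1}\}$ is bounded by $1/r$ and tends to zero
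pointwise. By Theorem~\ref{thm3}, $u^{p+1}/r$ is integrable. So the integral over
$\xi$ of the expression in \eqref{good} tends to zero, and Fatou's lemma concludes
the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:convex}}

\begin{proof}
We choose small numbers $\Lambda<s/2$ and $\lambda<\Lambda/8$, in this order. Then we
choose a direction $\xi$ satisfying \eqref{good}, so close to $e_N$ that
$|x\cdot\xi-x_N|\le\lambda$ on $\cO$. Write $P=P_\xi$ and set
\[
A:=\{x\in\cD:\ \dist(Px,PS_0)<4s,\ x\cdot\xi<\Lambda\}.
\]
Since $\cD\subset\{x_N>0\}$, we have $A\subset\cN_{5s}\cap\{x_N<2\Lambda\}$ when
$\xi$ is close to $e_N$.

\proofstep{1}{Separate the potential of $A$.}
Define $h:=u-G[f1_A]$, where $G[g](x)=\int G(x,y)g(y)\,dy$. On
$\cD\cap\partial\cN_{10s}$ we have
\[
u\ge cd,\qquad G[f1_A]\le Cd\int_Af .
\]
The first bound holds because $u$ is positive and superharmonic. As $f$ is integrable
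near $S$, we can fix $\Lambda$ so small that $h\ge cd/2$ there. For each compact
$A'\subset A$, the function $u-G[f1_{A'}]$ is superharmonic in $\cD\cap\cN_{10s}$,
with nonnegative lower limits on the boundary. Exhausting $A$ and using the strong
maximum principle, we get $h>0$ in $\cD\cap\cN_{10s}$.

In particular,
\begin{equation}\label{Gu}
G[f1_A]\le u\quad\text{in }A,
\end{equation}
so $G[f1_A]$ has finite Dirichlet energy. By Lemma~\ref{lem:across}, $h$ is an $H^1$
function with zero trace on $\partial\cD$. It is harmonic in $A$. Hence it is smooth
up to $\partial\cD$ and vanishes there, at all points of the open cylinder defining
$A$, including the points of $S$.

\proofstep{2}{Locate the low chords.}
Consider the chords of $A$ in the direction $\xi$, ignoring the null set of lines
which meet $S$. Call a chord \emph{low} if $c_I<\lambda$. Since
$I^-\cdot\xi\ge-\lambda$, a low chord has $I^+\cdot\xi<3\lambda<\Lambda$. Thus it lies
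in $\{x_N\le4\lambda\}$ and does not reach the top of $A$. It does not reach
$\partial\cD$ either, since $u$ vanishes there. Consequently
\begin{equation}\label{ends}
u(I^-)=u(I^+),\qquad\partial_\xi u(I^+)\le0 .
\end{equation}
The compact set $\overline\Omega\cap\{x_N=0\}\cap(\overline{\cN_{5s}}\setminus\cN_s)$
does not meet $S$. On it, $\partial_Nu>0$ by the Hopf lemma. For $\lambda$ small and
$\xi$ close to $e_N$, it follows that
\[
\partial_\xi u>0\quad\text{on }
\overline\Omega\cap\{x_N\le4\lambda\}\cap(\overline{\cN_{5s}}\setminus\cN_s).
\]
By \eqref{ends}, every low chord has $I^+\in\cN_s$ and so lies in $\cN_{2s}$. If $x$
belongs to a low chord, then $\cD\cap B_{\Lambda/2}(x)\subset A$ and $d(x)\le4\lambda$.
Taking $8\lambda\le c_0\Lambda$, we obtain from \eqref{hopf} that
\begin{equation}\label{hpos}
\partial_\xi h>0\quad\text{on every low chord}.
\end{equation}

\proofstep{3}{Sum the forces on the low chords.}
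By \eqref{ends} and \eqref{cake}, each low chord satisfies
\[
0=\int_I\partial_\xi u=\int_I\partial_\xi h+\sum_JF(I,J),
\]
where $J$ runs over all chords of $A$. Put
\[
\zeta(x):=\min\bigl\{1,\bigl(\ve^{-1}\dist(Px,PS')-1\bigr)_+\bigr\}.
\]
This function is constant on each chord $I$, and we write $\zeta_I$ for its value.
Multiply the last identity by $\zeta_I$ and sum over the low chords. The double sum
converges absolutely, because $\zeta f$ is bounded on $A$, $f\in L^1(A)$, and
$|\nabla_xG|\le C|x-y|^{1-N}$. We obtain
\[
\sum_{I\text{ low}}\zeta_I\int_I\partial_\xi h
=-\sum_{I\text{ low}}\sum_J\min\{\zeta_I,\zeta_J\}F(I,J)
-\sum_{I\text{ low}}\sum_J(\zeta_I-\zeta_J)_+F(I,J).
\]
The first double sum is nonnegative. Indeed, the part with $J$ low is nonnegative by
symmetrization and Lemma~\ref{lem:force}\,\textup{(i)}. In the remaining part
$c_J\ge\lambda>c_I$, and Lemma~\ref{lem:force}\,\textup{(ii)} applies.

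For the second double sum, note that for $x,y\in A$,
\[
(\zeta(x)-\zeta(y))_+\le\ve^{-1}|x-y|\,1_{Q_{\xi,\ve}}(y).
\]
Lemma~\ref{lem:force}\,\textup{(iii)}, \eqref{cake} and \eqref{Gu} then give
\[
\sum_{I\text{ low}}\zeta_I\int_I\partial_\xi h
\le\frac C\ve\int_{A\cap Q_{\xi,\ve}}f\,G[f1_A]
\le\frac C\ve\int_{Q_{\xi,\ve}}u^{p+1}.
\]
Let $\ve\downarrow0$ along a sequence given by \eqref{good}. By \eqref{hpos} and
Fatou's lemma, almost every line has no low chord at almost every level.

\proofstep{4}{Deduce monotonicity.}
Suppose that $x$ and $x+t\xi$ lie in $A\cap\{x\cdot\xi<\lambda\}$, with $t>0$ and
$u(x)>u(x+t\xi)$. At each level between $f(x+t\xi)$ and $f(x)$, the chord through $x$
ends before $x+t\xi$, so it is low. By continuity, the same holds on nearby lines for
an interval of levels. This contradicts Step~3.

Hence $u(x)\le u(x+\lambda\xi/2)$ for all $x\in\Omega$ near $0$. Since $\lambda\xi/2$
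is an interior point of $\Omega\cap\cO$, the right-hand side is bounded.
\end{proof}

\section{The monotonicity formula and tangent measures}\label{s5}

In this section $u$ solves \eqref{e1}, and one of the following holds:
\[
\textup{(A)}\quad n>m+1;\qquad\qquad\textup{(B)}\quad S=\{0\}\ \text{ and }\ N>m .
\]
In both cases $\kappa=N-m>0$. Set
\[
M(y,r):=r^{-\kappa}\int_{B_r(y)}\e .
\]

\subsection{Morrey bounds and small-energy regularity}

\begin{lemma}\label{lem:mono}
There are $R_0>0$, $L\ge4$ and a continuous increasing function $\varpi$ with
$\varpi(0)=0$ such that
\begin{equation}\label{morrey}
M(y,r)\le\varpi\bigl(M(y,LR)\bigr),\qquad0<r\le R\le R_0,
\end{equation}
for all $y\in\overline\Omega$ with $\dist(y,S)\le R_0$. Moreover, for $y\in S$,
\begin{equation}\label{Zint}
\int_{B_{R_0}(y)}|x-y|^{-\kappa-2}\bigl((x-y)\cdot\nabla u+au\bigr)^2\,dx<\infty .
\end{equation}
\end{lemma}

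\begin{proof}
\proofstep{1}{Derive the formula.}
In case \textup{(A)}, let $y\in\overline\Omega$ be any point near $S$. In case
\textup{(B)}, assume either that $y=0$ or that all balls considered stay away from $0$.
Balls are centered at $y$. Write $M(r)=M(y,r)$ and $Z=(x-y)\cdot\nabla u+au$, and put
\begin{gather*}
K(r)=r^{-\kappa}\int_{B_r}|\nabla u|^2,\qquad H(r)=r^{-\kappa-1}\int_{\partial B_r}u^2,\\
E(r)=r^{-\kappa}\int_{B_r}\cL+\frac a2H(r).
\end{gather*}
By Lemma~\ref{lem:across}, we may use radial functions in \eqref{E} and radial fields
in \eqref{P}. For almost every $r$, this gives
\begin{gather*}
\int_{B_r}\bigl(|\nabla u|^2-u^{p+1}\bigr)=\int_{\partial B_r}uu_r,\\
r\int_{\partial B_r}\cL-\kappa\int_{B_r}\cL
=\int_{\partial B_r}\bigl(ru_r^2+auu_r\bigr)
+\frac12\int_{\partial\Omega\cap B_r}u_\nu^2\,(x-y)\cdot\nu .
\end{gather*}
Also $rH'=2r^{-\kappa}\int_{\partial B_r}uu_r+2aH$. Since $(x-y)\cdot\nu\ge-C|x-y|^2$
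on $\partial\Omega$, the boundary term is bounded below by means of \eqref{W} or
Lemma~\ref{lem:across}\,\textup{(iii)}. We obtain
\begin{equation}\label{Eprime}
E'(r)\ge r^{-\kappa-2}\int_{\partial B_r}Z^2-CM(2r),\qquad
mE=K+\frac a{2r}(r^2H)' .
\end{equation}

\proofstep{2}{Bound the energy at smaller scales.}
In case \textup{(A)}, assume for now that $y\notin S$. Then
\[
\mathcal J:=\int_0^{2R}M(2t)\,dt<\infty,\qquad\liminf_{t\downarrow0}t^2H(t)=0 .
\]
Both facts are clear if $u$ is smooth near $y$. For $y=0$ in case \textup{(B)},
Theorem~\ref{thm3} gives $M(t)\le Ct^{-1/2}$. They then follow, because H\"older's
inequality bounds the mean of $H$ over $(t,2t)$ by $CM(2t)^{2/(p+1)}$.

The same bound provides $R'\in(R,2R)$ with $E(R')\le CQ$, where
\[
Q:=M(4R)+M(4R)^{2/(p+1)} .
\]
By \eqref{Eprime}, $E(t)\le C(Q+\mathcal J)$ for $t\le R$, and
\[
\int_0^rK(t)\,t\,dt+\frac a2r^2H(r)=m\int_0^rE(t)\,t\,dt\le C(Q+\mathcal J)r^2,
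\qquad r\le R .
\]
This bounds $K$ on $(0,R/2]$ and $H$ on $(0,R]$. Identity \eqref{E} then gives
$M(r)\le C(Q+\mathcal J)$ for $r\le R/4$, while $M(r)\le CQ$ for $R/4\le r\le4R$.
Hence $\mathcal J\le CR(Q+\mathcal J)$. For small $R$, we conclude that
\begin{equation}\label{MQ}
M(y,r)\le CQ,\qquad r\le R .
\end{equation}

\proofstep{3}{Treat the remaining centers.}
In case \textup{(A)}, \eqref{MQ} extends to $y\in S$ by continuity in $y$. In case
\textup{(B)} it remains to consider $0<|y|\le8R$. If $r\ge|y|/8$, use
$M(y,r)\le CM(0,9r)$ and \eqref{MQ} at the origin. If $r<|y|/8$, apply \eqref{MQ} at
$y$ with $R$ replaced by $|y|/8$, use $M(y,|y|/2)\le CM(0,2|y|)$, and apply \eqref{MQ}
at the origin. This proves \eqref{morrey}. Finally, for $y\in S$ the function $M$ is
now bounded, and $E\ge-M$. Integrating \eqref{Eprime} proves \eqref{Zint}.
\end{proof}

We use the Fefferman--Phong inequality \cite{feff,cf}: if $1<q\le N/2$, $V\ge0$, and
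$\int_{B_r(z)}V^q\le\theta^qr^{N-2q}$ for all balls, then
\[
\int Vv^2\le C\theta\int|\nabla v|^2,\qquad v\in H^1(\R^N).
\]

\begin{lemma}\label{lem:eps}
There are $\ve_0,c,C>0$ such that, if $\dist(y,S)$ and $R$ are small and
$M(y,R)\le\ve_0$, then $u\le CR^{-a}$ in $B_{cR}(y)$.
\end{lemma}

\begin{proof}
Rescale to $R=1$. By \eqref{morrey}, for a small fixed $c'>0$ the function
$V=u^{p-1}1_{B_{c'}(y)}$ satisfies the hypothesis above with $q=m/2$. Indeed,
$V^{m/2}\le\e$ and $N-2q=\kappa$. The constant $\theta$ tends to zero with $\ve_0$.

We now follow Brezis--Kato \cite{bk}. Let $\eta\in C_c^\infty(B_{c'}(y))$,
$\beta\ge0$ and $u_\ell=\min\{u,\ell\}$. By Lemma~\ref{lem:across}\,\textup{(i)}, we can
test the equation with $\eta^2uu_\ell^{2\beta}$. For $v=\eta uu_\ell^\beta$ this gives
\[
\int|\nabla v|^2\le C_\beta\int Vv^2+C_\beta\int|\nabla\eta|^2u^2u_\ell^{2\beta}.
\]
For $\beta$ in a fixed bounded range and $\ve_0$ small, the first term on the right
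is absorbed. Finitely many applications of the Sobolev inequality, starting from the
bound on $\int u^2$, bound $u^{p-1}$ in $L^N$ on a smaller ball. The local
boundedness estimate for $-\Delta u=Vu$ with zero boundary values completes the proof.
\end{proof}

\subsection{Tangent measures}

Fix a point of $S$. Take it as the origin, with inward normal $e_N$. For
$r_j\downarrow0$, put $u_j(x)=r_j^au(r_jx)$. We write $\e_j$, $\cL_j$, $T_j$ for the
corresponding quantities. By Lemma~\ref{lem:mono}, along a subsequence,
\[
u_j\to u_0\ \text{ in }L^2_{\rm loc}(\R^N),\qquad
|\nabla u_j|^2dx\rightharpoonup\mu,\qquad u_j^{p+1}dx\rightharpoonup\mu' .
\]
The limits are carried by $\{x_N\ge0\}$, and $(\mu+\mu')(B_t(y))\le Ct^\kappa$ for all
balls. Identity \eqref{E} gives
\begin{equation}\label{limL}
\mu'=\mu-\frac12\Delta(u_0^2),\qquad
\int g\,\cL_j\to\frac1m\int g\,d\mu+\frac a{2m}\int u_0^2\Delta g
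\end{equation}
for $g\in C_c^\infty(\R^N)$. By \eqref{Zint},
\begin{equation}\label{Zj}
x\cdot\nabla u_j+au_j\to0\quad\text{in }L^2_{\rm loc}(\R^N).
\end{equation}
Thus $u_0=|x|^{-a}\phi(\theta)$, where $\theta=x/|x|$.

By \eqref{W}, the normal derivatives of $u_j$ are bounded in $L^2$ on compact parts of
the rescaled boundaries; in case \textup{(B)} these parts must avoid the origin. If
$y_N=0$, then $(x-y)\cdot\nu=O(r_j)$ there. Hence \eqref{P} gives
\begin{equation}\label{tang}
\int T_j:\nabla\bigl(\varphi\,(x-y)\bigr)\to0,\qquad y_N=0,
\end{equation}
for $\varphi\in C_c^\infty(\R^N)$ in case \textup{(A)}, and for
$\varphi\in C_c^\infty(\R^N\setminus\{0\})$ in case \textup{(B)}.

\begin{lemma}\label{lem:cone}
The measures $\mu$ and $\mu'$ are homogeneous of degree $\kappa$. If $\kappa>1$, then
$u_0=0$, and $\mu=\mu'$ is supported in $\{x_N=0\}$.
\end{lemma}

\begin{proof}
\proofstep{1}{Prove homogeneity.}
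Let $\varphi\in C_c^\infty(\R^N\setminus\{0\})$. We have
\[
T_j:\nabla(\varphi x)=\cL_j(N\varphi+x\cdot\nabla\varphi)-\varphi|\nabla u_j|^2
-(x\cdot\nabla u_j)(\nabla u_j\cdot\nabla\varphi).
\]
By \eqref{limL}, \eqref{Zj} and \eqref{tang},
\[
0=\frac1m\int(\kappa\varphi+x\cdot\nabla\varphi)\,d\mu
+\frac a{2m}\int u_0^2\,\Delta(N\varphi+x\cdot\nabla\varphi)-\frac a2\int u_0^2\Delta\varphi .
\]
The last two terms cancel, because $u_0^2$ is homogeneous of degree $-2a$ and
$m=2a+2$. Hence $\mu=r^{\kappa-1}dr\otimes\hat\mu$ in polar coordinates, for a finite
measure $\hat\mu$ on the closed hemisphere. By \eqref{limL}, $\mu'$ is homogeneous of
the same degree.

\proofstep{2}{Balance the forces in the normal direction.}
Let $0\le\zeta\in C_c^\infty(0,\infty)$ be nonzero, and put $g(r)=\zeta'(r)/r$. The
field $X=\zeta(|x|)e_N$ satisfies $X\cdot\nu\le0$ on the rescaled boundary for large
$j$. By \eqref{P},
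\[
0\le\int T_j:\nabla X=\int\bigl(gx_N\cL_j-g\,\partial_Nu_j\,(x\cdot\nabla u_j)\bigr).
\]
Passing to the limit with \eqref{limL} and \eqref{Zj}, we obtain
\begin{equation}\label{normal}
0\le\frac1m\int gx_N\,d\mu+\frac a{2m}\int u_0^2\,\Delta(gx_N)-\frac a2\int u_0^2\,\partial_Ng .
\end{equation}
Set
\[
\Phi:=\int_{S^{N-1}_+}\theta_N\phi^2,\qquad
b:=\int_0^\infty gr^\kappa\,dr=-(\kappa-1)\int_0^\infty\zeta r^{\kappa-2}\,dr .
\]
We have $u_0^2\,dx=r^{\kappa+1}\phi^2\,dr\,d\theta$ and
$\Delta(gx_N)=x_N(g''+(N+1)g'/r)$. Integrating by parts in $r$, we find that the three
integrals in \eqref{normal} equal, respectively,
\[
b\int\theta_N\,d\hat\mu,\qquad(\kappa+1)(1-m)\,b\,\Phi,\qquad-(\kappa+1)\,b\,\Phi .
\]
Thus
\[
0\le\frac bm\Bigl(\int\theta_N\,d\hat\mu+\frac a2(\kappa+1)\Phi\Bigr).
\]
If $\kappa>1$, then $b<0$, so both terms in the bracket vanish. Finally $\mu'=\mu$ by
\eqref{limL}.
\end{proof}

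\section{Completion of the proofs}\label{s6}

\subsection{Proof of Theorem~\ref{thm1}}

We need Marstrand's theorem \cite[Theorem~14.10]{mattila}: if $\mu$ is a Radon measure
on $\R^N$, $\kappa>0$, and $\lim_{t\downarrow0}t^{-\kappa}\mu(B_t(y))$ exists and is
positive and finite on a set of positive $\mu$-measure, then $\kappa$ is an integer.

\begin{proof}
Case \textup{(a)} was proved in Section~\ref{s4}. Assume \textup{(b)}. Then we are in
case \textup{(A)} of Section~\ref{s5}, and $\kappa>1$ is not an integer. Take a tangent
measure $\mu$ at a point of $S$. By Lemma~\ref{lem:cone}, $u_0=0$, the support of $\mu$
lies in $\{x_N=0\}$, and $\e_j\,dx\rightharpoonup2\mu$.

Let $y\in\operatorname{supp}\mu$. Use \eqref{tang} with $\varphi=\varphi(r)$, where
$r=|x-y|$ and $\varphi$ is nonincreasing. The term $-r\varphi'(\partial_ru_j)^2$ is
nonnegative. Dropping it and using \eqref{limL}, we get
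\[
\int(\kappa\varphi+r\varphi')\,d\mu\le0 .
\]
Hence $t^{-\kappa}\mu(B_t(y))$ is nondecreasing in $t$, and it has a finite limit as
$t\downarrow0$.

This limit is positive. Otherwise $2\mu(\overline{B_t(y)})<\ve_0t^\kappa$ for some $t$,
and Lemma~\ref{lem:eps} bounds $u_j$ uniformly in $B_{ct}(y)$. Since $u_j\to0$ in
$L^2$, the measure $\mu=\mu'$ would vanish in this ball, contrary to
$y\in\operatorname{supp}\mu$.

As $\kappa$ is not an integer, Marstrand's theorem forces $\mu=0$. Thus $M(0,r_j)\to0$,
and $u$ is bounded near the chosen point by Lemma~\ref{lem:eps}.
Lemma~\ref{lem:across}\,\textup{(i)} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}
We are in case \textup{(B)}, with $0<\kappa<1$. Suppose that $x_j\to0$ and
$|x_j|^au(x_j)\to\infty$. Take $r_j=|x_j|$ and pass to a subsequence with
$x_j/r_j\to y$. For $t\le1/2$, the ball $\overline{B_t(y)}$ lies in a spherical shell
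of width $2t$. By the homogeneity in Lemma~\ref{lem:cone},
\[
t^{-\kappa}(\mu+\mu')(\overline{B_t(y)})\le Ct^{1-\kappa}.
\]
For a small fixed $t$, Lemma~\ref{lem:eps} bounds $u_j$ near $y$. This contradiction
proves \eqref{e2}.

By \eqref{e2} and elliptic estimates, every sequence $u_j$ has a subsequence converging
uniformly on compact subsets of $\R^N\setminus\{0\}$. The limit $u_0=|x|^{-a}\phi$ is a
classical nonnegative solution in the half-space, vanishing on its boundary away from
$0$. By the strong maximum principle and the uniqueness for \eqref{e3} recalled in
Section~\ref{s1}, either $u_0=0$ or $u_0=u_\infty$.

Suppose that $u_0=0$ for one sequence. Then $\mu'$ vanishes away from the origin, and
so does $\mu$ by \eqref{limL}. Neither measure has an atom, so $M(0,r_j)\to0$. The
origin is then removable by Lemmas~\ref{lem:eps} and~\ref{lem:across}. In the remaining
case every subsequential limit is $u_\infty$, which is the stated asymptotic behavior.
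\end{proof}

\subsection{Proof of Corollary~\ref{cor1}}

\begin{proof}
For \textup{(i)}, take $\cO\supset\overline\Omega$. If $S$ is a point, place it at the
origin. Otherwise Theorem~\ref{thm1} shows that $u\in C^2(\overline\Omega)$, and we place
the origin in $\Omega$. By Lemma~\ref{lem:across}, in either case we may use $X=x$ in
\eqref{P} and $\varphi=1$ in \eqref{E}. Convexity gives
\[
\frac\kappa m\int_\Omega|\nabla u|^2=-\frac12\int_{\partial\Omega}u_\nu^2\,x\cdot\nu\le0 .
\]
Since $\kappa>0$, this is impossible for a positive solution.

For \textup{(ii)}, consider the set of points of $S$ near which $u$ has no $C^2$
extension. It is compact and countable. By Theorem~\ref{thm1} with $k=0$, it has no
isolated point. Baire's theorem shows that it is empty.
\end{proof}

\end{document}
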